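\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\FTW}{F_{\mathrm{TW}}}

\title{On the exact rate of approximation in longest increasing
subsequence problems for random words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kolmogorov distance between the normalized length of the longest increasing subsequence of an i.i.d.\ word and its random matrix limit is determined up to absolute constants, for every word length, alphabet size and letter distribution. For any fixed distribution it is of order $1/\sqrt n$, without logarithmic factor. For $m$ equally likely letters it is of order $\min\{1,m/\sqrt n\}$.
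\end{abstract}

\section{Introduction}

This paper is concerned with the length $LI_n$ of the longest weakly increasing subsequence of $n$ i.i.d.\ letters from an ordered alphabet of size $m$. For equally likely letters, the normalized length converges in law to the largest eigenvalue of the traceless Gaussian Unitary Ensemble (GUE), by a theorem of Tracy and Widom \cite{TW}. Its, Tracy and Widom \cite{ITW} found the limit for arbitrary letter probabilities. It depends only on the largest probability $p$ and on its multiplicity $k$.

The rate of convergence was studied by Houdr\'e and Talata \cite{HT}, who gave a bound of order $\log n/\sqrt n$ in general and of order $1/\sqrt n$ for two equally likely letters. They left open whether $1/\sqrt n$ always holds. Deslandes and Houdr\'e \cite{DH} observed that a bound valid for all $n$ must also involve the gap $g$ between $p$ and the next largest probability, and they questioned the simultaneous use of one-dimensional couplings in \cite{HT}. With a Kiefer process coupling, they obtained the bound
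\[
C(k,p)\Bigl(m+\frac1g\Bigr)\frac{(\log n)^2}{\sqrt{np}},
\]
where $C(k,p)$ exceeds $m^{3m}$ in the uniform case. Growing alphabets are also considered in \cite{Joh,BH}, and nonasymptotic bounds on the mean in \cite{OW1,OW2}.

In Section~\ref{sec:rate} we prove upper and lower bounds on the Kolmogorov distance which agree up to an absolute constant, with no restriction on $n$, $m$ or the letter probabilities. In particular, the question in \cite{HT} has a positive answer. On the way, in Section~\ref{sec:dens}, we show that the maximum of the limiting density is of order $k^{1/6}$ for $k\ge2$. A polynomial bound was conjectured in \cite[Remark~3.2]{HT}.

No strong approximation is used. Instead, conditioning the insertion tableau reduces the problem to equally likely letters. These are treated in Section~\ref{sec:unif}, where Johansson's Charlier ensemble \cite{Joh} is replaced by a continuous ensemble, and the latter is mapped to the traceless GUE. The last step adapts to a fixed trace the change of variables method of Shcherbina \cite{Sh}; see also Bekerman, Figalli and Guionnet \cite{BFG}.

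The next section fixes the notation and states the known results on random words that we need.

\section{Longest increasing subsequences}\label{sec:lis}

Let $X_1,\dots,X_n$ be i.i.d.\ in $\{1,\dots,m\}$, $m\ge2$, with $\PP(X_1=r)=p_r>0$, and let $LI_n$ be the largest $j$ for which $X_{i_1}\le\dots\le X_{i_j}$ for some $i_1<\dots<i_j$. Put $p=\max_rp_r$ and $k=\#\{r:p_r=p\}$. Throughout, $c$ and $C$ are positive absolute constants which may change from line to line, and the constants in $O(\cdot)$ are absolute. We write
\[
\dK(U,V)=\sup_{y\in\RR}|\PP(U\le y)-\PP(V\le y)|.
\]

For $k\ge2$, the spectrum $x=(x_1\ge\dots\ge x_k)$ of the $k\times k$ traceless GUE has, on the hyperplane $\sum x_i=0$, a density proportional to
\begin{equation}\label{eq:gue}
\Delta(x)^2e^{-|x|^2/2},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j).
\end{equation}
Let $H_k=x_1$, with $H_1=0$, and let $Z$ be an independent standard normal variable. Then $(x_i+Z/\sqrt k)_i$ is the spectrum of the GUE. Hence, by \cite{TW94}, $k^{1/6}(H_k+Z/\sqrt k-2\sqrt k)$ converges in law, as $k\to\infty$, to the Tracy--Widom distribution $\FTW$, whose density is continuous and positive. In the form given in \cite[Section~2]{HT}, the limit theorem of \cite{TW,ITW} reads
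\begin{equation}\label{eq:conv}
\frac{LI_n-np}{\sqrt{np}}\Rightarrow J_k:=H_k+\sqrt{\frac{1-kp}{k}}\,Z .
\end{equation}

We use the following facts on the RSK correspondence \cite[Chapter~7]{St}. The insertion tableau of the word equals a given semistandard tableau of shape $\lambda\vdash n$ with probability
\begin{equation}\label{eq:rsk}
f^\lambda\prod_rp_r^{\#\{\text{entries equal to }r\}},
\end{equation}
where $f^\lambda$ counts standard tableaux. One has $\lambda_1=LI_n$, and $\lambda_1+\lambda_2$ is the largest total length of two disjoint increasing subsequences. As Schur polynomials are symmetric, the law of $\lambda$ does not depend on the order of the $p_r$. We therefore assume that
\[
p=p_1=\dots=p_k>p_{k+1}\ge\dots\ge p_m .
\]
The entries $1,\dots,k$ form the insertion tableau of the subword made of these letters. We denote by $N$ the length of this subword, by $\mu$ its shape, and by $L_n=\mu_1\le LI_n$ the length of its longest increasing subsequence.

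Three results on equally likely letters ($m=k$) will be needed. First, by O'Donnell and Wright \cite{OW1} (see also \cite{OW2}),
\begin{equation}\label{eq:ow}
\EE\,LI_n\le n/k+2\sqrt n .
\end{equation}
Second, by \cite[Theorem~1.7]{Joh}, if $n\to\infty$ and $k/(\log n)^{1/6}\to\infty$, then
\begin{equation}\label{eq:joh}
\frac{LI_n-n/k-2\sqrt n}{(1+\sqrt n/k)^{2/3}n^{1/6}}\Rightarrow \FTW .
\end{equation}
Third, let $t=n/k$ and $w(y)=e^{-t}t^y/\Gamma(y+1)$, and let $P_0,P_1,\dots$ be the orthonormal (Charlier) polynomials of the weight $w$ on the nonnegative integers. By \cite[Proposition~1.5]{Joh}, the law of $h=(\lambda_i+k-i)_{i\le k}$ is the probability measure
\begin{equation}\label{eq:charlier}
\bigl(\det[P_{j-1}(h_i)]_{i,j\le k}\bigr)^2\prod_iw(h_i),\qquad h_1>\dots>h_k\ge0,
\end{equation}
conditioned on the event $\sum h_i=n_*:=n+k(k-1)/2$, which has probability $e^{-n}n^n/n!$.

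Returning to general letters, set
\begin{equation}\label{eq:param}
t=np,\qquad \eps=\sqrt{k/t},\qquad s=k^{-1/6}\sqrt{t(1-p)}.
\end{equation}
Then $\eps\le k^{1/3}/s$, and $k^{1/3}/s\le\sqrt2\,\eps$ if $k\ge2$. For $\alpha\ge0$, let $G_\alpha$ be a sum of independent geometric variables on $\{0,1,\dots\}$ with ratios $p_r/((1+\alpha)p)$, $r>k$, independent of the word. Put
\[
D(\alpha)=\EE G_\alpha=\sum_{r>k}\frac{p_r}{(1+\alpha)p-p_r},\qquad
D_n=D(\eps)=\sum_{r:\,p_r<p}\frac{p_r}{p-p_r+\sqrt{kp/n}} .
\]
Note that $D(b\alpha)\le D(\alpha)\le bD(b\alpha)$ for $b\ge1$. For distinct $p_r$, the sum $D(0)$ is known as the limit of $\EE\,LI_n-np$ \cite{ITW}, and as an upper bound for it \cite{OW2}. We will show that the Kolmogorov distance in \eqref{eq:conv} is of the exact order $\min\{1,(k^{1/3}+D_n)/s\}$.

\section{Bounds on the density functions}\label{sec:dens}

For $k\ge2$ and $0\le\tau\le1$, let $f_{k,\tau}$ be the density of
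\[
\Theta_{k,\tau}=k^{1/6}\bigl(H_k+\tau Z/\sqrt k-2\sqrt k\bigr).
\]

\begin{proposition}\label{prop:dens}
\textup{(i)} For all $k$, $\tau$ and $y$, $f_{k,\tau}(y)\le Ce^{-c|y|}$. In particular, for $k\ge2$ the maxima of the densities of $H_k$ and $J_k$ lie between $ck^{1/6}$ and $Ck^{1/6}$.

\textup{(ii)} As $k\to\infty$, $f_{k,\tau}(y)\to\FTW'(y)$ uniformly in $y$ and $\tau$.
\end{proposition}

\begin{proof}
The density \eqref{eq:gue} is log-concave on the convex set of ordered spectra. By Pr\'ekopa's theorem each $f_{k,\tau}$ is log-concave (see \cite{BKM} for this argument in Coulomb gases), and it is continuous. By \cite[Proposition~2]{CS}, if log-concave densities $f_j$ converge weakly to a continuous density $f$, then for some $a>0$ the function $e^{a|y|}f(y)$ is bounded and $\sup_ye^{a|y|}|f_j(y)-f(y)|\to0$.

Since $|\Theta_{k,\tau}-\Theta_{k,1}|\le k^{-1/3}|Z|$, we have $\Theta_{k_j,\tau_j}\Rightarrow\FTW$ whenever $k_j\to\infty$. This gives (ii). It also shows that every sequence $f_{k_j,\tau_j}$ has a subsequence converging weakly to a continuous density, either $\FTW'$ or some $f_{k,\tau}$. So no sequence satisfies $\sup_ye^{|y|/j}f_{k_j,\tau_j}(y)\ge j$ for all $j$, which is the bound in (i). The lower bound on the maxima follows, since a fixed interval carries half of the mass of each $f_{k,\tau}$.
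\end{proof}

As $f_{k,\tau}(y)$ and $|y|f_{k,\tau}(y)$ are uniformly bounded, for $a\in\RR$ and $b,b'>0$,
\begin{equation}\label{eq:affine}
\dK(a+b\,\Theta_{k,\tau},\,b'\,\Theta_{k,\tau})\le C\bigl(|a|/b'+|\log(b/b')|\bigr).
\end{equation}
We also need a density bound for windows whose width depends on the spectrum.

\begin{lemma}\label{lem:window}
There is a sequence $\eta_k\to0$, with $\eta_k\ge k^{-1/12}$, having the following property. Let $k\ge2$, and let $S\ge1$ be a locally Lipschitz function of the spectrum $x$ such that $S$ and $\nabla S$ grow at most polynomially. Then, for all $y\in\RR$ and $\theta>0$,
\[
\PP(|x_1-y|\le\theta S)\le\theta\sqrt k\,\eta_k\bigl(\|S\|_4+\EE|\nabla S|\bigr).
\]
\end{lemma}

\begin{proof}
Let $f$ be the density \eqref{eq:gue}, and let $\partial$ be the derivative along $e_1-(1,\dots,1)/k$. Then
\[
V:=\partial\log f=2A-x_1,\qquad A=\sum_{j\ge2}\frac1{x_1-x_j}.
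\]
Both $f$ and $\partial f$ vanish when two eigenvalues meet, and $A^2f$ is integrable. Integration by parts gives $\EE V=0$ and
\[
\EE V^2=-\EE\,\partial V=1-\frac1k+2\EE\sum_{j\ge2}(x_1-x_j)^{-2}\le1+2\EE A^2 .
\]
Thus $2\|A\|_2\le\|x_1\|_2+1+\sqrt2\|A\|_2$, and so $\|V\|_2\le C\sqrt k$.

As $k\to\infty$, $x_1/\sqrt k\to2$ in probability. By Wigner's theorem, for each $a>2$,
\[
\frac A{\sqrt k}\ge\frac1{2\pi}\int_{-2}^2\frac{\sqrt{4-u^2}}{a-u}\,du-o(1)
\]
in probability, and the integral term tends to $1$ as $a\downarrow2$. Hence the negative part of $V/\sqrt k$ tends to $0$ in probability. It is bounded in $L^2$ and $\EE V=0$, so $\|V\|_1=o(\sqrt k)$. By interpolation, $\|V\|_{4/3}=o(\sqrt k)$.

Now put $z=(x_1-y)/(\theta S)$ and $F=S\arctan z$, so that
\[
\partial F=\frac{1-1/k}{\theta(1+z^2)}+\Bigl(\arctan z-\frac z{1+z^2}\Bigr)\partial S .
\]
From $\EE\,\partial F=-\EE[FV]$ we get $\PP(|z|\le1)\le2\pi\theta(\EE[S|V|]+\EE|\nabla S|)$. By H\"older's inequality we may take $\eta_k=k^{-1/12}+2\pi(1+\|V\|_{4/3})/\sqrt k$.
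\end{proof}

The last lemma of this section is a smoothing inequality of Esseen's type.

\begin{lemma}\label{lem:smooth}
Let $T$ have a density bounded by $\varrho$, and let $G\ge0$ be independent of $U$. If, for all $y$,
\[
\PP(U+G\le y)\le\PP(T\le y)+\kappa,\qquad \PP(U-G\le y)\ge\PP(T\le y)-\kappa,
\]
then $\dK(U,T)\le2\kappa+10\varrho\,\EE G$.
\end{lemma}

\begin{proof}
Let $F(y)=\PP(U\le y)-\PP(T\le y)$, $d=\sup|F|$, $b=4\EE G$ and $q=\PP(G\le b)\ge3/4$. On $\{G\le b\}$ we have $F(y+b-G)\ge F(y)-\varrho b$. The first hypothesis therefore gives
\[
qF(y)-\varrho b-(1-q)d\le\EE F(y+b-G)\le\kappa+\varrho\,\EE G .
\]
Using $F(y-b+G)$ and the second hypothesis, the outer inequality also holds with $-F(y)$ in place of $F(y)$. Hence $(2q-1)d\le\kappa+5\varrho\,\EE G$.
\end{proof}

\section{Rate of convergence results}\label{sec:rate}

Our main result is the following.

\begin{theorem}\label{th:main}
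There are absolute constants $c,C>0$ such that, for all $n\ge1$, all $m\ge2$ and all letter probabilities,
\[
c\min\{1,\delta_n\}\le\sup_{y\in\RR}\Bigl|\PP\Bigl(\frac{LI_n-np}{\sqrt{np}}\le y\Bigr)-\PP(J_k\le y)\Bigr|\le C\min\{1,\delta_n\},
\]
where
\[
\delta_n=\frac1{\sqrt{np(1-p)}}\Biggl(\sqrt k+k^{1/6}\sum_{r:\,p_r<p}\frac{p_r}{p-p_r+\sqrt{kp/n}}\Biggr).
\]
\end{theorem}

\begin{remark}
If $k<m$, the sum is at most $1/g$, where $g=p-p_{k+1}$. The distance is thus at most $C(\sqrt k+k^{1/6}/g)/\sqrt{np(1-p)}$, whatever the size of the alphabet. The two terms of $\delta_n$ have different origins: the most likely letters stretch the limit law, and the other letters shift it.
\end{remark}

\begin{corollary}
\textup{(i)} For each fixed letter distribution, the distance is of exact order $1/\sqrt n$.

\textup{(ii)} For equally likely letters, it lies between $c\min\{1,m/\sqrt n\}$ and $C\min\{1,m/\sqrt n\}$.

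\textup{(iii)} Let the alphabet and the probabilities vary with $n$, with $k\to\infty$. Then
\[
k^{1/6}\Bigl(\frac{LI_n-np}{\sqrt{np}}-2\sqrt k\Bigr)\Rightarrow\FTW
\]
if and only if $k=o(np)$ and $D_n=o(k^{-1/6}\sqrt{np})$.
\end{corollary}

\begin{proof}
Parts (i) and (ii) are read off from $\delta_n$. By Proposition~\ref{prop:dens} and the continuity of $\FTW$, the convergence in (iii) holds exactly when the distance tends to $0$.
\end{proof}

Sufficient conditions for the convergence in (iii) appear in \cite{BH,DH}. For equally likely letters with $m/(\log n)^{1/6}\to\infty$, part (iii) also follows from \eqref{eq:joh}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $T=t+\sqrt t\,J_k$ and $d=\dK(LI_n,T)$, and note that $\delta_n=(k^{1/3}+D_n)/s$. A translate of $T/s$ has density at most $Ce^{-c|y|}$. This follows from Proposition~\ref{prop:dens} if $k\ge2$, and from $T=t+sZ$ if $k=1$. Put
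\begin{equation}\label{eq:Lambda}
R=LI_n-L_n,\qquad g_i=\lambda_1-\mu_i+i-1,\qquad\Lambda=\sum_{i=2}^k\frac1{g_i}.
\end{equation}
Let $\mathcal G$ be the $\sigma$-field generated by $\lambda$ and by the positions and values of the entries larger than $k$ outside the first row of the insertion tableau. Then $\mu_2,\dots,\mu_k$ and $\Lambda$ are $\mathcal G$-measurable. We use Lemmas~\ref{lem:sub}, \ref{lem:tab} and \ref{lem:Lambda} below, which concern $L_n$, $R$ and $\Lambda$ respectively.

\smallskip
\emph{Upper bound.} We may assume that $\delta_n<1/4$, so that $\eps<1/4$. We first choose $\alpha\ge0$ with
\begin{equation}\label{eq:alpha}
D(\alpha)\le36D_n,\qquad\PP(\Lambda<\alpha)\le C\delta_n .
\end{equation}
If $D_n\le1/(4\eps)$, then $4\eps p_r\le p-p_r+\eps p$ for each $r>k$, which forces $p-p_r\ge\eps p$. Hence $D(0)\le2D_n$, and we take $\alpha=0$. If $D_n>1/(4\eps)$, then $\delta_n>1/(4\eps s)\ge k^{-1/3}/4$. Hence $k\ge2$ and $1/k\le4\delta_n$, while $D_n\le s\le\sqrt{kt}$. By Lemma~\ref{lem:Lambda}(ii) we may take $\alpha=\eps/36$.

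Since $LI_n$ is $\mathcal G$-measurable, Lemma~\ref{lem:tab}(i) and \eqref{eq:alpha} give
\[
\PP(LI_n+G_\alpha\le y)\le\PP(L_n\le y)\le\PP(LI_n-G_\alpha\le y)+C\delta_n .
\]
Moreover $\dK(L_n,T)\le C\delta_n$ by \eqref{eq:sub1}. Lemma~\ref{lem:smooth} now yields $d\le C\delta_n+CD(\alpha)/s\le C\delta_n$.

\smallskip
\emph{Lower bound, first term.} An interval of length $Cs$ carries half of the law of $T$. So $\PP(j<T<j+1)\ge c\min\{1,1/s\}$ for some integer $j$. As $LI_n$ is an integer,
\begin{equation}\label{eq:lattice}
d\ge c\min\{1,1/s\}.
\end{equation}
We improve this to
\begin{equation}\label{eq:first}
d\ge c\min\{1,k^{1/3}/s\}.
\end{equation}
By \eqref{eq:lattice}, we may assume that $k$ exceeds a large absolute constant. Let $\Theta=k^{1/6}(J_k-2\sqrt k)$ and $y_*=t+2\sqrt{kt}+k^{-1/6}\sqrt t$. Since $L_n\le LI_n$,
\begin{equation}\label{eq:onesided}
d\ge\PP(\Theta\le1)-\PP(L_n\le y_*).
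\end{equation}
For $\eps\le1$, \eqref{eq:sub2} and Proposition~\ref{prop:dens}(ii) show that the right-hand side is at least
\[
\PP\bigl((1+2\eps/3)^{-1}<\Theta\le1\bigr)-C\eps(\eps+\eta_k)\ge c\eps-C\eps(\eps+\eta_k).
\]
As $\eta_k\to0$, this proves \eqref{eq:first} when $\eps$ is at most a small absolute constant $\eps_1$.

It remains to see that $d\ge c$ when $\eps>\eps_1$. Otherwise, $d\to0$ along a sequence of word lengths and letter distributions with $\eps>\eps_1$. By \eqref{eq:lattice}, $s\to\infty$, so $t\to\infty$ and $k=\eps\sqrt{kt}\to\infty$. Since $N=kt+O_{\PP}(\sqrt{kt})$, we can apply \eqref{eq:joh} to the subword, conditionally on $N$. The centering $N/k+2\sqrt N$ differs from $t+2\sqrt{kt}$ by $O_{\PP}(\sqrt{t/k}+1)=o_{\PP}(s)$. Therefore
\[
\frac{L_n-t-2\sqrt{kt}}{(1+\eps)^{2/3}k^{-1/6}\sqrt t}\Rightarrow\FTW .
\]
By \eqref{eq:onesided}, $\liminf d\ge\FTW(1)-\FTW((1+\eps_1)^{-2/3})>0$, a contradiction. This proves \eqref{eq:first}.

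\smallskip
\emph{Lower bound, second term.} We must show that $d\ge c\min\{1,D_n/s\}$. We may assume that $k<m$ and that $d$ is below a small absolute constant. Then \eqref{eq:first} gives $\eps\le k^{1/3}/s\le Cd\le1/20$, and so, by \eqref{eq:sub1},
\begin{equation}\label{eq:between}
\PP(L_n\le y<LI_n)\le d+\dK(L_n,T)\le Cd\qquad(y\in\RR).
\end{equation}
Let $y_0$ be the median of $T$. Choose absolute constants $b,B>0$ such that $\PP(y_0+2bs<T\le y_0+Bs)\ge0.48$.

Two disjoint increasing subsequences of total length $\lambda_1+\lambda_2$ both have length at least $\lambda_2$. Hence, if $\lambda_2>y_0$, the event $\{LI_n>y_0\}$ occurs twice, on disjoint sets of coordinates. The van den Berg--Kesten--Reimer inequality \cite{Re} gives $\PP(\lambda_2>y_0)\le\PP(\lambda_1>y_0)^2\le(1/2+d)^2$. Also, $\PP(\Lambda>10\eps)\le0.1$ by Lemma~\ref{lem:Lambda}(i). So the $\mathcal G$-measurable event
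\[
\mathcal E=\{\lambda_2\le y_0,\ \ y_0+2bs<\lambda_1\le y_0+Bs,\ \ \Lambda\le10\eps\}
\]
has probability at least $0.48-2d-(1/2+d)^2-0.1\ge0.1$.

Choose $\alpha\ge40\eps$ with $D(\alpha)=\min\{D(40\eps),bs/2\}$, and let $a=D(\alpha)/25$. Then $a\ge c\min\{D_n,s\}$, so it suffices to prove $d\ge ca/s$. If $a<1$, this follows from $1/s\le Cd$. Let $a\ge1$, and let $m_r$ be the means of the summands of $G_\alpha$. Then
\[
\PP(G_\alpha\le a)\le e\,\EE e^{-G_\alpha/a}=e\prod_{r>k}\frac1{1+m_r(1-e^{-1/a})}\le\frac{2ea}{D(\alpha)}\le\frac14,
\]
while $\PP(G_\alpha\le bs)\ge1/2$ by Markov's inequality. On $\mathcal E$ we have $\lambda_1-\lambda_2\ge2bs$ and $e^{2\Lambda}\le e^{20\eps}\le1+\alpha$. By Lemma~\ref{lem:tab}(ii), $\PP(R\le a\mid\mathcal G)\le1/2$ on $\mathcal E$, so $\PP(\mathcal E\cap\{R>a\})\ge0.05$. On this last event, $[\lambda_1-a,\lambda_1)$ is contained in both $[L_n,LI_n)$ and $[y_0,y_0+Bs]$. Thus, by \eqref{eq:between},
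\[
0.05\,a\le\int_{y_0}^{y_0+Bs}\PP(L_n\le y<LI_n)\,dy\le Csd,
\]
as required.
\end{proof}

\begin{lemma}\label{lem:sub}
For all $k\ge1$,
\begin{equation}\label{eq:sub1}
\dK(L_n,\,t+\sqrt t\,J_k)\le Ck^{1/3}/s .
\end{equation}
For $k\ge2$,
\begin{equation}\label{eq:sub2}
\dK\Bigl(L_n,\ t+2\sqrt{kt}+\Bigl(1+\frac{2\eps}3\Bigr)\sqrt t\,(J_k-2\sqrt k)\Bigr)\le C\eps(\eps+\eta_k).
\end{equation}
\end{lemma}

\begin{proof}
For $k=1$, $L_n$ is binomial and \eqref{eq:sub1} is the Berry--Esseen theorem. For $k\ge2$ we may assume $\eps\le1$, and then \eqref{eq:sub1} follows from \eqref{eq:sub2} and \eqref{eq:affine}.

The variable $N$ is binomial with mean $kt$ and variance $kt(1-kp)$, so $\PP(|N-kt|>kt/2)\le4/(kt)\le\eps^2$. Outside this event, apply Theorem~\ref{th:unif} below to the subword, given $N$. It shows that $L_n$ is within distance $C\eps(\eps+\eta_k)$ of
\[
\frac Nk+2\sqrt N+\Bigl(\sqrt{\frac Nk}+\frac23\sqrt k\Bigr)(H_k-2\sqrt k),
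\]
where $H_k$ is independent of $N$. We make three changes to this variable, and bound the cost of each by conditioning and using \eqref{eq:affine}.

First, replace $N$ by $kt$ under the two square roots. This costs at most $C(\eps^2+1/s+1/\sqrt{kt})$. Second, replace the remaining $N$ by $kt+\sqrt{kt(1-kp)}\,Z$. The Wasserstein distance between a binomial law and the normal law with the same mean and variance is at most $1$ \cite{Go}, so this costs at most $C/(ks)$. Third, multiply $Z$ by $1+2\eps/3$, at a cost of at most $C\eps\sqrt{t/k}/s$. We arrive at the variable in \eqref{eq:sub2}, and the total cost is at most $C\eps(\eps+k^{-1/3})$.
\end{proof}

\begin{lemma}\label{lem:tab}
Let $\alpha\ge0$ and $0\le a\le y$.

\textup{(i)} On $\{\Lambda\ge\alpha\}$, the conditional law of $R$ given $\mathcal G$ is stochastically dominated by the law of $G_\alpha$.

\textup{(ii)} On $\{\lambda_1-\lambda_2\ge2y,\ e^{2\Lambda}\le1+\alpha\}$, we have $\PP(R\le a\mid\mathcal G)\le\PP(G_\alpha\le a\mid G_\alpha\le y)$.
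\end{lemma}

\begin{proof}
For $r>k$, let $\ell_r$ be the number of entries $r$ in the first row, so that $R=|\ell|:=\sum\ell_r$. Given $\mathcal G$, the tableau is specified by $\ell$ and by an arbitrary semistandard filling of $\mu=(\lambda_1-|\ell|,\mu_2,\dots,\mu_k)$ with $1,\dots,k$. The number of such fillings is
\begin{equation}\label{eq:weyl}
\dim\mu=\prod_{i<j\le k}\frac{\mu_i-\mu_j+j-i}{j-i}.
\end{equation}
Let $\mathcal A$ be the set of possible $\ell$. Decreasing a coordinate of $\ell$ lengthens the first row of $\mu$ and does not increase any of the remaining entries of the first row. So $\mathcal A$ is closed under decreasing coordinates. It contains every $\ell$ with $|\ell|\le\lambda_1-\lambda_2$, because the cells concerned then have no cell below them.

By \eqref{eq:rsk} and \eqref{eq:weyl}, the conditional probability of $\ell$ is proportional to
\[
\mathbf 1_{\mathcal A}(\ell)\,Q(|\ell|)\prod_{r>k}(p_r/p)^{\ell_r},\qquad Q(j)=\prod_{i=2}^k(g_i-j).
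\]
Its density with respect to the joint law of the summands of $G_\alpha$ is thus proportional to $\mathbf 1_{\mathcal A}(\ell)Q(|\ell|)(1+\alpha)^{|\ell|}$. For each possible value $j\ge1$ of $|\ell|$,
\[
\frac{Q(j-1)}{Q(j)}=\prod_{i=2}^k\Bigl(1+\frac1{g_i-j}\Bigr)\ge1+\Lambda .
\]
In case (i) the density is therefore nonincreasing in each coordinate, and Harris' correlation inequality for product measures gives the claim. In case (ii), for $j\le y$ we have $g_i-j\ge g_i/2$, so the last product is at most $e^{2\Lambda}\le1+\alpha$. Hence $\PP(R=j\mid\mathcal G)/\PP(G_\alpha=j)$ is nondecreasing for $0\le j\le y$, and
\[
\PP(R\le a\mid\mathcal G)\le\PP(R\le a\mid R\le y,\mathcal G)\le\PP(G_\alpha\le a\mid G_\alpha\le y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Lambda}
\textup{(i)} $\EE\Lambda\le\eps$.

\textup{(ii)} If $k\ge2$, $\eps\le1$ and $D_n\le\sqrt{kt}$, then $\PP(\Lambda<\eps/36)\le C/k$.
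\end{lemma}

\begin{proof}
For (i) we use the second moment argument of Vershik and Kerov, in its version for words \cite{OW1}. Let $\mu^+$ be $\mu$ with one more cell in the first row, and let $q(\mu)=\dim\mu^+/\dim\mu$. By \eqref{eq:weyl} and $\mu_1\le\lambda_1$, we have $q(\mu)\ge1+\Lambda$. Given $N$, the law of $\mu$ is $\pi_N(\mu)=k^{-N}f^\mu\dim\mu$. The hook-content formula gives $q(\mu)=(f^{\mu^+}/f^\mu)(k+\mu_1)/(N+1)$, whence
\[
\pi_N(\mu)q(\mu)^2=\pi_{N+1}(\mu^+)\frac{k(k+\mu_1)}{N+1}.
\]
Summing over $\mu$ and using \eqref{eq:ow} for words of length $N+1$, we get $\EE[q(\mu)^2\mid N]\le(1+k/\sqrt{N+1})^2$. Since $\EE(N+1)^{-1}\le1/(kt)$, it follows that $\EE\Lambda\le k\,\EE(N+1)^{-1/2}\le\eps$.

For (ii), let each letter $r$ arrive as a Poisson process of rate $p_r$ on $[0,(1+\eps)n]$, and add a new letter $0$ of rate $(1+\eps)p$. By Chebyshev's inequality, at least $n$ old letters arrive, except with probability at most $2/(n\eps^2)\le2/k$. Take the first $n$ of them as our word. Then $LI_n\le N_0+R_0$, where $N_0$ counts the zeros and $N_0+R_0$ is the length of the longest increasing subsequence of the enlarged word.

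The variable $N_0$ is Poisson with mean $(1+\eps)^2t\le t+3\eps t$. The enlarged word has a unique most likely letter. By Lemma~\ref{lem:tab}(i) with $\alpha=0$, applied given its length, $R_0$ is dominated by a sum of independent geometric variables with means $p_r/((1+\eps)p-p_r)\le1/\eps$, $1\le r\le m$. This sum has mean $k/\eps+D_n\le2\eps t$ and variance at most $(1+1/\eps)2\eps t\le4t$. As $(\eps t)^2=kt$, Chebyshev's inequality shows that, except with probability $C/k$,
\[
\lambda_1\le t+7\eps t\qquad\text{and}\qquad N\ge kt-k\eps t .
\]
In that case $\sum_{i\ge2}g_i\le k\lambda_1-N+k^2/2\le9k\eps t$. The Cauchy--Schwarz inequality then gives $\Lambda\ge(k-1)^2/(9k\eps t)\ge\eps/36$.
\end{proof}

\section{Uniform letters}\label{sec:unif}

In this section, which does not use Section~\ref{sec:rate}, there are $m=k\ge2$ equally likely letters. Thus $t=n/k$ and $\eps=k/\sqrt n$. We prove the estimate invoked in Lemma~\ref{lem:sub}. For large $k$ and small $\eps$, it identifies the main error in \eqref{eq:conv} as a dilation by $1+2\eps/3$.

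\begin{theorem}\label{th:unif}
For all $n\ge1$ and $k\ge2$, with $\eta_k\to0$ as in Lemma~\ref{lem:window},
\[
\dK\Bigl(\frac{LI_n-t}{\sqrt t},\ 2\sqrt k+\Bigl(1+\frac{2\eps}3\Bigr)(H_k-2\sqrt k)\Bigr)\le C\eps(\eps+\eta_k).
\]
\end{theorem}

\begin{proof}
Small absolute constants $\rho$, $r$, $\gamma$ and $\eps_0$ are fixed, in this order, in Lemmas~\ref{lem:zeta}--\ref{lem:poisson} below. They satisfy $r\le\rho/2$, $\gamma\le r/16$ and $\eps_0\le\gamma/100$. The theorem is trivial for $\eps>\eps_0$, so we assume $\eps\le\eps_0$ for the rest of the section. Then $t=k/\eps^2$ is large, powers of $k$ and $n$ can be absorbed in a factor $e^{-ct}$, and $e^{-c\sqrt t}\le C\eps^2$.

Let $q=\lfloor\gamma t\rfloor$. Let $\chi$ be the indicator of $[t-2\gamma t,t+2\gamma t]$ convolved $q$ times with the uniform density on $[-1,1]$. Then $0\le\chi\le1$, $\chi(y)=1$ for $|y-t|\le\gamma t$, $\chi(y)=0$ for $|y-t|\ge3\gamma t$, and $|\chi^{(j)}|\le1$ for $j\le q$. Let $Y=(Y_1\ge\dots\ge Y_k)$ have, on the hyperplane $\sum y_i=n_*$, a density proportional to
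\begin{equation}\label{eq:Y}
\Delta(y)^2\prod_iw(y_i)\chi(y_i).
\end{equation}

Let $x$ be the traceless GUE spectrum, and let $\sigma_b$ denote the semicircle law on $[-2b,2b]$. Put
\[
u_i=\frac{x_i}{\sqrt t},\qquad M=\sum_i\delta_{u_i}-k\sigma_\eps,\qquad\Omega=\Bigl\{\max_i|u_i|<r\Bigr\},\qquad
W=\sum_{j\ge2}\rho^{-j}|\langle\tau^j,M\rangle|,
\]
where $\langle f,M\rangle=\int f\,dM$ and $\tau(u)=\max\{-r,\min\{u,r\}\}$. With $\zeta$ from Lemma~\ref{lem:zeta}, define on $\Omega$
\begin{equation}\label{eq:map}
\omega=\frac{\langle\zeta,M\rangle}k,\qquad a_i=\zeta(u_i)-\omega,\qquad\widetilde Y_i=t(1+a_i)-\frac12,
\end{equation}
and put $\widetilde Y=0$ outside $\Omega$. Finally, let
\[
T'=t+2\sqrt{kt}+\zeta'(2\eps)\sqrt t\,(x_1-2\sqrt k),\qquad S=1+(x_1-2\sqrt k)^2+W/\eps^2 .
\]

By \eqref{eq:zetavalues}, $t\zeta(2\eps)=2\sqrt{kt}+k$. By \eqref{eq:Wbound}, $t|\omega|\le CW/\eps^2$ on $\Omega$. Taylor's formula at $2\eps$ therefore gives $|\widetilde Y_1-k+1-T'|\le CS$ on $\Omega$. Proposition~\ref{prop:dens} and Lemma~\ref{lem:W} give $\|S\|_4+\EE|\nabla S|\le C$. Hence, by Lemmas~\ref{lem:tv} and \ref{lem:window},
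\begin{equation}\label{eq:cont}
\dK(Y_1-k+1,T')\le C\eps^2+\sup_y\PP\bigl(|x_1-y|\le CS/\sqrt t\bigr)\le C\eps(\eps+\eta_k).
\end{equation}

To pass from $Y_1$ to $h_1=LI_n+k-1$, let $\xi_1,\dots,\xi_k$ be i.i.d., independent of everything else, with density proportional to $(\sin(y/6)/y)^6$. Their characteristic function vanishes outside $[-1,1]$. By Fourier inversion, all derivatives of $\varphi(z)=\PP(z+\xi_1\le y)$ are bounded by $1$. So Lemma~\ref{lem:poisson} gives
\begin{equation}\label{eq:noisy}
\dK\Bigl(\max_i(h_i+\xi_i),\ \max_i(Y_i+\xi_i)\Bigr)\le Ce^{-ct}.
\end{equation}
These two maxima are within $G=\max_i|\xi_i|$ of $h_1$ and $Y_1$ respectively, and $\EE G\le(k\,\EE\xi_1^4)^{1/4}\le Ck^{1/4}$. The density of $T'$ is at most $\varrho=Ck^{1/6}/\sqrt t$, so $\varrho\,\EE G\le C\eps k^{-1/12}\le C\eps\eta_k$. By \eqref{eq:noisy} and \eqref{eq:cont},
\[
\PP(LI_n+G\le y)\le\PP(Y_1-k+1-G\le y)+Ce^{-ct}\le\PP(T'\le y)+C\eps(\eps+\eta_k).
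\]
In the same way, $\PP(LI_n-G\le y)\ge\PP(T'\le y)-C\eps(\eps+\eta_k)$. Lemma~\ref{lem:smooth} yields $\dK(LI_n,T')\le C\eps(\eps+\eta_k)$. By \eqref{eq:zetavalues} and \eqref{eq:affine}, replacing $\zeta'(2\eps)$ by $1+2\eps/3$ costs at most $C\eps^2$.
\end{proof}

Let $v(a)=(1+a)\log(1+a)-a$. By Stirling's formula, uniformly for complex $|a|\le1/2$,
\begin{equation}\label{eq:stirling}
w\bigl(t(1+a)-\tfrac12\bigr)=(2\pi t)^{-1/2}\exp\bigl(-tv(a)+O(1/t)\bigr).
\end{equation}
As in \cite{Sh}, the map $\zeta$ sends the semicircle law to the equilibrium measure of the potential, which here is $v$. We need it on a disc that does not shrink with $\eps$.

\begin{lemma}\label{lem:zeta}
There is an absolute $\rho\in(0,1/10)$ such that, for all small $\eps$, there exists a function $\zeta$ with the following properties. It is holomorphic and bounded by $1/2$ on $|u|<2\rho$, it is real on the real axis, $\zeta(0)=O(\eps^2)$, and $|\zeta'-1|\le1/4$ on $|u|\le\rho$. With $K(u,u')=\log\frac{\zeta(u)-\zeta(u')}{u-u'}$ and some constant $\kappa$,
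\begin{equation}\label{eq:transport}
v(\zeta(u))-\frac{u^2}2-2\eps^2\int K(u,u')\,\sigma_\eps(du')=\kappa\qquad(|u|\le\rho).
\end{equation}
Moreover,
\begin{equation}\label{eq:zetavalues}
\begin{gathered}
\zeta(2\eps)=2\eps+\eps^2,\qquad\zeta'(2\eps)=1+\frac{2\eps}3+O(\eps^2),\\
\int\zeta\,d\sigma_\eps=\frac{\eps^2}2,\qquad\int v'\circ\zeta\,d\sigma_\eps=0 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $v(a)=a^2/2-a^3/6+\cdots$, the equation $v(\zeta_0(u))=u^2/2$ has a holomorphic solution $\zeta_0(u)=u+u^2/6+\cdots$ near $0$. Choose $\rho$ so that $|\zeta_0'-1|\le1/8$ and $|v'(\zeta_0(u))/u-1|\le1/2$ on $|u|<2\rho$. Let $\mathcal B$ be the real Banach space of bounded holomorphic functions on this disc that are real on the real axis, with the supremum norm. For $\zeta=\zeta_0+f$, equation \eqref{eq:transport} becomes
\[
v'(\zeta_0)f-\kappa=-\bigl[v(\zeta_0+f)-v(\zeta_0)-v'(\zeta_0)f\bigr]+2\eps^2\int K(\cdot,u')\,\sigma_\eps(du').
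\]
By the maximum principle, $\|(f-f(u'))/(\cdot-u')\|\le2\|f\|/\rho$ for $|u'|\le\rho$. Taking $u'=0$, we see that the left-hand side is an isomorphism from $\mathcal B\times\RR$ onto $\mathcal B$. The same bound shows that, on a small ball $\|f\|\le b$, the right-hand side has norm $O(b^2+\eps^2)$ and Lipschitz constant $O(b+\eps^2)$. The contraction principle gives a solution with $\|f\|\le C\eps^2$. The claims on $\zeta(0)$ and $\zeta'$ follow from Cauchy's estimates.

Let $\nu$ be the image of $\sigma_\eps$ under $\zeta$. Differentiate \eqref{eq:transport}, and use $2\eps^2\,\mathrm{p.v.}\!\int(u-u')^{-1}\sigma_\eps(du')=u$ for $|u|<2\eps$. In the interior of the support of $\nu$, this gives
\begin{equation}\label{eq:EL}
v'(a)=\log(1+a)=2\eps^2\,\mathrm{p.v.}\!\int\frac{\nu(da')}{a-a'} .
\end{equation}
By antisymmetry, $\int v'\,d\nu=0$. Parametrize the support by $1+a=A^2+B^2+2AB\cos\theta$, with $0\le\theta\le\pi$ and $A>B>0$. Then $\nu(da)=\frac2\pi\sum_{j\ge1}\nu_j\sin(j\theta)\sin\theta\,d\theta$, where $\nu_1=1$ and the $\nu_j$ decay rapidly because $\zeta$ is analytic. By the Hilbert transform formula for Chebyshev polynomials, \eqref{eq:EL} reads
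\[
2\log A+2\sum_{j\ge1}\frac{(-1)^{j-1}}j\Bigl(\frac BA\Bigr)^j\cos(j\theta)=\frac{2\eps^2}{AB}\sum_{j\ge1}\nu_j\cos(j\theta).
\]
Hence $A=1$, $B=\eps$ and $\nu_2=-\eps/2$. The right endpoint of the support is thus $2\eps+\eps^2$, and the mean of $\nu$ is $\eps^2+\eps\nu_2=\eps^2/2$.
\end{proof}

The ordered spectrum is a $1$-Lipschitz function of the matrix for the Hilbert--Schmidt norm, so $x$ is a $1$-Lipschitz image of a standard Gaussian vector. We may therefore use the Gaussian inequalities (see \cite{Pi})
\begin{equation}\label{eq:gauss}
\|F-\EE F\|_4\le C\|\nabla F\|_4,\qquad\PP(|F-\EE F|>y)\le2e^{-y^2/(2\|\nabla F\|_\infty^2)}
\end{equation}
for Lipschitz functions $F$ of $x$. Gradients are always taken with respect to $x$.

\begin{lemma}\label{lem:W}
With constants independent of $r$,
\[
\|W\|_4+\|\nabla W\|_4\le C\eps^2,\qquad|\nabla W|\le Cr\eps .
\]
If $f$ and $F$ are holomorphic on neighborhoods of the closed disc and bidisc of radius $\rho$, and bounded by $1$ on these closed sets, then on $\Omega$
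\begin{equation}\label{eq:Wbound}
|\langle f,M\rangle|\le W,\qquad|\langle F,M\otimes M\rangle|\le W^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\langle1,M\rangle=0$ and, as the trace vanishes, $\langle u,M\rangle=0$. Expanding in power series and using Cauchy's estimates gives \eqref{eq:Wbound}.

Next, $|(\tau^j)'(u)|\le jr^{j-2}\min\{|u|,r\}$ and $\sum_{j\ge2}\rho^{-j}jr^{j-2}\le C$. Hence $|\nabla W|\le C\min\{|x|/t,\,r\eps\}$. As $|x|^2$ is chi-square with $k^2-1$ degrees of freedom, $\||x|\|_4\le Ck$, and the gradient bounds follow.

For $\|W\|_4$, it suffices to show that every Lipschitz $\psi$ with $|\psi'(y)|\le|y|$ satisfies
\begin{equation}\label{eq:linear}
\Bigl\|\sum_i\psi(x_i)-k\int\psi\,d\sigma_{\sqrt k}\Bigr\|_4\le Ck,
\end{equation}
and to apply this to $\psi(y)=t\,\tau(y/\sqrt t)^j/(jr^{j-2})$. By \eqref{eq:gauss}, only the mean in \eqref{eq:linear} needs to be bounded. Replacing each $x_i$ by the GUE eigenvalue $x_i+Z/\sqrt k$ changes the mean by $O(k)$, since $\EE\sum|x_i|\le k^{3/2}$. Let $F_k$ be the expected empirical distribution function of the GUE, and $F_\sigma$ the distribution function of $\sigma_{\sqrt k}$. The new mean is at most $k\int|y|\,|F_k(y)-F_\sigma(y)|\,dy$ in absolute value. G\"otze and Tikhomirov \cite{GT} proved that $\sup|F_k-F_\sigma|\le C/k$. For $|y|>3\sqrt k$, Proposition~\ref{prop:dens} gives $|F_k(y)-F_\sigma(y)|\le Ce^{-c|y|}$. So the integral is bounded, and \eqref{eq:linear} holds.
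\end{proof}

\begin{lemma}\label{lem:tv}
If $r$ is small enough, then $\PP(\Omega^c)\le C\eps^2$, and the total variation distance between the laws of $Y$ and $\widetilde Y$ is at most $C\eps^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:zetavalues}, $\sum a_i=k\eps^2/2$, that is, $\sum\widetilde Y_i=n_*$. The map $u\mapsto a$ in \eqref{eq:map} preserves the order of the coordinates. It is injective: if $u$ and $u'$ have the same image, the differences $u_i-u_i'$ have the same sign and sum to zero.

Its image covers the support of \eqref{eq:Y}. Indeed, on that support $|a_i|\le4\gamma\le r/4$, and $\zeta((-r,r))$ contains $[-2r/3,2r/3]$. The function $\omega\mapsto\sum\zeta^{-1}(a_i+\omega)$ changes sign on $[-r/3,r/3]$, and its zero gives a preimage.

The differential of the map is the compression of $\mathrm{diag}(\zeta'(u_i))$ to the hyperplane $\sum u_i=0$, whose determinant is $\prod_i\zeta'(u_i)\cdot\frac1k\sum_i1/\zeta'(u_i)$. Also
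\[
\Delta(a)^2\prod_i\zeta'(u_i)=\Delta(u)^2\exp\sum_{i,j}K(u_i,u_j).
\]
By \eqref{eq:stirling}, the pullback of the law of $Y$ thus has, with respect to the law of $x$, a density proportional to $\Xi=\mathbf 1_\Omega\,e^E\prod_i\chi(\widetilde Y_i)$. Here, up to an additive constant that we may choose,
\[
E=\sum_{i,j}K(u_i,u_j)-t\sum_i\Bigl(v(\zeta(u_i)-\omega)-\frac{u_i^2}2\Bigr)+\log\Bigl(\frac1k\sum_i\frac1{\zeta'(u_i)}\Bigr)+O(\eps^2).
\]
Since $t\eps^2=k$, equation \eqref{eq:transport} shows that
\[
\sum_{i,j}K(u_i,u_j)-t\sum_i\Bigl(v(\zeta(u_i))-\frac{u_i^2}2\Bigr)=\langle K,M\otimes M\rangle+\text{constant},
\]
and $\langle K,M\otimes M\rangle=O(W^2)$ by \eqref{eq:Wbound}. Next, $\omega=O(W/k)$, so the last identity in \eqref{eq:zetavalues} gives
\[
t\sum_i\bigl(v(\zeta(u_i)-\omega)-v(\zeta(u_i))\bigr)=-t\omega\langle v'\circ\zeta,M\rangle+O(tk\omega^2)=O(W^2/\eps^2).
\]
The logarithm in $E$ equals a constant plus $O(W/k)$. Hence we can arrange that, on $\Omega$,
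\[
|E|\le E_0:=C_0(\eps^2+W^2/\eps^2),
\]
with $C_0$ independent of $r$.

By Lemma~\ref{lem:W}, $\|E_0\|_2\le C\eps^2$, and $W/\eps$ has mean $O(\eps)$ and Lipschitz constant $O(r)$. We fix $r$ so small that \eqref{eq:gauss} gives $\EE e^{2E_0}\le C$. Then $\EE[\mathbf 1_\Omega|e^E-1|]\le\EE[E_0e^{E_0}]\le C\eps^2$.

Finally, if $\max|u_i|\le\gamma/8$, then $\Omega$ occurs and $\max|a_i|\le\gamma/2$, so $\prod\chi(\widetilde Y_i)=1$. By Proposition~\ref{prop:dens} and symmetry, $\PP(\max|u_i|>\gamma/8)\le Ce^{-c\sqrt t}\le C\eps^2$. Thus $\EE|\Xi-1|\le C\eps^2$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:poisson}
If $\gamma$ is small enough, then for every smooth $\varphi:\RR\to[0,1]$ whose derivatives are all bounded by $1$,
\[
\Bigl|\EE\prod_i\varphi(h_i)-\EE\prod_i\varphi(Y_i)\Bigr|\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
The leading coefficient of $P_j$ is $(t^jj!)^{-1/2}$. Its zeros are the eigenvalues of the Jacobi matrix with diagonal entries $t+i$, $0\le i<j$, and off-diagonal entries $\sqrt{ti}$, $1\le i<j$. For $j<k$ they lie within $k+2\sqrt{kt}\le3\eps t$ of $t$. Using $j!\le k^j$, we get for complex $z$
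\begin{equation}\label{eq:poly}
|P_j(z)|\le\frac{(\eps|z-t|+3\eps^2t)^j}{j!}\le\exp(\eps|z-t|+3\eps^2t)\qquad(j<k).
\end{equation}
Since $\sum_le^{\gamma|l-t|/2}w(l)\le2e^{\gamma^2t/4}$ and $\eps\le\gamma/100$, it follows that
\begin{equation}\label{eq:tail}
\sum_{j<k}\ \sum_{|l-t|>\gamma t}P_j(l)^2w(l)\le2ke^{-\gamma^2t/5}.
\end{equation}
The left-hand side is the expected number of indices with $|h_i-t|>\gamma t$ under \eqref{eq:charlier}.

Let $\Sigma(\psi)$ be the sum of $(\det[P_{j-1}(y_i)])^2\prod_iw(y_i)\psi(y_i)$ over ordered nonnegative integer vectors with $\sum y_i=n_*$. Let $I(\psi)$ be the corresponding integral over ordered real vectors, with respect to $dy_1\cdots dy_{k-1}$. The two expectations in the lemma are $\Sigma(\varphi)/\Sigma(1)$ and $I(\chi\varphi)/I(\chi)$. We have $\Sigma(1)\ge c/\sqrt n$, and $|\Sigma(\varphi)-\Sigma(\chi\varphi)|\le Ce^{-ct}$ by \eqref{eq:tail}. As $\varphi=1$ is allowed, it suffices to prove that
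\begin{equation}\label{eq:sumint}
|\Sigma(\chi\varphi)-I(\chi\varphi)|\le Ce^{-ct}.
\end{equation}

For $0\le i,j<k$, put $\psi_{ij}=P_iP_jw\chi\varphi$, and define matrices $A(\theta)$ and $B(\theta)$ by
\[
A_{ij}(\theta)=\sum_{l\in\mathbb Z}\psi_{ij}(l)e^{\mathrm i\theta l},\qquad B_{ij}(\theta)=\int_\RR\psi_{ij}(y)e^{\mathrm i\theta y}\,dy .
\]
By \eqref{eq:stirling} and \eqref{eq:poly}, $|P_iP_jw|\le e^{C_1\gamma^2t}$ on the complex disc $|z-t|\le5\gamma t$, with $C_1$ independent of $\gamma$. Cauchy's estimates on discs of radius $2q$ then bound the derivative of $P_iP_jw$ of order $l\le q$ by $2^{-l}e^{C_1\gamma^2t}$ on the support of $\chi$. By Leibniz' rule, $|\psi_{ij}^{(q)}|\le(5/2)^qe^{C_1\gamma^2t}$. Fix $\gamma$ with $C_1\gamma<\frac12\log(2\pi/5)$. Integrating by parts $q$ times, we obtain in operator norm
\begin{equation}\label{eq:decay}
\|B(\theta)\|\le6k\gamma t\,e^{C_1\gamma^2t}\Bigl(\frac5{2|\theta|}\Bigr)^q\le\frac{Ce^{-ct}}{\theta^2}\qquad(|\theta|\ge\pi).
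\end{equation}

Andr\'eief's identity and Fourier inversion give
\[
\Sigma(\chi\varphi)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\mathrm i\theta n_*}\det A(\theta)\,d\theta,\qquad
I(\chi\varphi)=\frac1{2\pi}\int_\RR e^{-\mathrm i\theta n_*}\det B(\theta)\,d\theta .
\]
By \eqref{eq:decay}, the range $|\theta|>\pi$ contributes at most $Ce^{-ct}$ to the second integral. For $|\theta|\le\pi$, Poisson summation gives $A(\theta)=\sum_{l\in\mathbb Z}B(\theta+2\pi l)$, so $\|A(\theta)-B(\theta)\|\le Ce^{-ct}$. Orthonormality of the $P_j$ gives $\|A(\theta)\|\le1$. Hence
\[
|\det A(\theta)-\det B(\theta)|\le Cke^{-ct}(1+Ce^{-ct})^{k-1},
\]
and \eqref{eq:sumint} follows.
\end{proof}

\end{document}
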